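\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\I}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
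\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}{Example}
\newenvironment{remarks}{\medskip\noindent\textbf{Remarks.}\begin{itemize}}{\end{itemize}}

\title{The sharp frequency condition for\\ quasi-periodic stability of normally resonant tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Broer, Ciocci, Han{\ss}mann and Vanderbauwhede proved that the Diophantine tori of a non-degenerate reversible family persist with their normal linear behaviour, even if the Floquet matrix has multiple or zero eigenvalues. For any number of frequencies we determine exactly which internal frequency vectors can be admitted in this theorem. The condition asks that the logarithms of the small divisors be absorbed by a decreasing family of invariant pseudometrics on~$\Z^n$. It is sufficient for all non-degenerate families, and necessary already for the forced oscillator with a double zero exponent. The corresponding first Mel'nikov condition is necessary at the $1{:}1$ resonance. For two frequencies the condition is Bruno's; for three or more it is strictly weaker.
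\end{abstract}

\noindent\textbf{MSC-class:} 37J40, 70K43

\section{Introduction}

Moser's theorem on modifying terms~\cite{Mos} and its parametrised form~\cite{BHT} turn the persistence of invariant tori into a stability property of families of vector fields. For reversible systems Broer, Ciocci, Han{\ss}mann and Vanderbauwhede~\cite{BCHV} established this quasi-periodic stability for Floquet exponents of any multiplicity, the exponent zero included; see~\cite{Wag,Sev,BHW} for later developments. Their theorem has a geometric hypothesis, non-degeneracy, and an arithmetic one, a Diophantine condition.

Our purpose is to find the exact arithmetic hypothesis on the internal frequencies. Bruno's condition suffices in many problems of this kind, and with two frequencies it is known to be necessary in several of them. With more frequencies Argentieri and Corsi~\cite{AC} found a weaker sufficient condition for linearizing torus diffeomorphisms, but to our knowledge no condition of this type has been shown to be necessary. We give a condition under which the theorem of~\cite{BCHV} holds and without which it fails.

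\subsection{Setting and results}

We keep the setting of~\cite{BCHV}. The phase space is $\T^n\times\R^m\times\R^{2p}$, $n\ge2$, with coordinates $(x,y,z)$; we abbreviate $w=(y,z)$ and $d=m+2p$. The finite group $\Sigma$ is generated by $G(x,y,z)=(-x,y,Rz)$, where $R$ is a linear involution with $p$-dimensional fixed space, and optionally by a symmetry $F_l$ that shifts $x_1$ by $-2\pi/l$ and rotates a plane of $z$-variables by $2\pi/l$. The character $\chi$ of $\Sigma$ has $\chi(G)=-1$ and $\chi(F_l)=1$. A vector field $X$ is \emph{reversible} if $E_*X=\chi(E)X$, and \emph{equivariant} if $E_*X=X$, for all $E\in\Sigma$. Let $\cB^+$ and $\cB^-$ consist of the $\zeta\in\R^{2p}$ for which $\zeta\partial_z$ is equivariant, respectively reversible. In the same way $\gl_+$ and $\gl_-$ consist of the matrices $\Omega$ for which $\Omega z\partial_z$ is equivariant, respectively reversible.

The unperturbed system is a real-analytic reversible integrable family
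\[
 X_\lambda=f(y,z,\lambda)\partial_x+g(y,z,\lambda)\partial_y+h(y,z,\lambda)\partial_z,
\]
with $h(y,0,\lambda)=0$ as in \cite[\S3]{BCHV}. Reversibility gives $g(y,0,\lambda)=0$. The torus $w=0$ has frequency vector $\omega(\lambda)=f(0,0,\lambda)$ and Floquet matrix $\Omega(\lambda)=D_zh(0,0,\lambda)$. The vector $\alpha(\Omega)\in\R^{2p}$ lists the imaginary parts of the eigenvalues of~$\Omega$.

\begin{definition}[\cite{BHT,BCHV}]\label{def:nd}
The family $X$ is \emph{non-degenerate} at $\lambda_0$ if
\begin{itemize}
\item[\rm(i)] $\Omega(\lambda_0):\cB^+\to\cB^-$ is invertible;
\item[\rm(ii)] the map $\lambda\mapsto(\omega(\lambda),\Omega(\lambda))\in\R^n\times\gl_-$ is transverse at $\lambda_0$ to the product of $\{\omega(\lambda_0)\}$ and the orbit of $\Omega(\lambda_0)$ under conjugation by invertible elements of $\gl_+$.
\end{itemize}
\end{definition}

The \emph{affine part} of $Y=Y^x\partial_x+Y^w\partial_w$ is
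\[
 \pi Y=Y^x(x,0)\partial_x+\bigl(Y^w(x,0)+D_wY^w(x,0)w\bigr)\partial_w,
\]
and $Y$ is \emph{affine} if $Y=\pi Y$. For a perturbation $Z$ of $X$ we seek an equivariant transformation and a shift of parameters
\begin{equation}\label{Phi}
 \Phi_\lambda(x,w)=\bigl(x+u(x,\lambda),\,w+v(x,\lambda)+P(x,\lambda)w\bigr),\qquad \lambda'=\lambda+\tau(\lambda),
\end{equation}
such that, for some matrix $B(\lambda)$,
\begin{equation}\label{conj}
 \pi\,\Phi_\lambda^*Z_{\lambda'}=\omega(\lambda)\partial_x+B(\lambda)z\,\partial_y+\Omega(\lambda)z\,\partial_z .
\end{equation}
Then $Z_{\lambda'}$ has an invariant torus with the frequency vector and Floquet matrix of~$X_\lambda$. By \emph{the strip~$r$} we mean the set $\{x:\max_j|\im x_j|<r\}$.

\begin{definition}\label{def:stable}
Let $r>0$. The family $X$ is \emph{$r$-stable} on a compact set $K$ of parameters if there is a bounded complex neighbourhood $\cO$ of $\{0\}\times K$ in $(w,\lambda)$-space with the following property. Let $Z$ be a real-analytic reversible family, holomorphic and uniformly close enough to $X$ on the product of the strip~$r$ and~$\cO$. Then \eqref{conj} holds for all $\lambda\in K$, with $C^\infty$ functions $u,v,P,\tau$ that are real-analytic in~$x$ and tend to zero in the $C^\infty$-topology as $Z\to X$.
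\end{definition}

This is quasi-periodic stability, with the strip of the perturbations made explicit. We now come to the arithmetic condition. Throughout, $|k|=|k_1|+\dots+|k_n|$.

\begin{definition}\label{def:gauge}
A \emph{gauge} is a family of functions $\rho_t:\Z^n\to[0,\infty)$, $t\ge1$, non-increasing in~$t$, with
\[
 \rho_t(0)=0,\qquad \rho_t(-k)=\rho_t(k),\qquad \rho_t(k+k')\le\rho_t(k)+\rho_t(k').
\]
Its \emph{drop} at $k\ne0$ and its \emph{width} are
\[
 \Delta(k)=\rho_{|k|}(k)-\rho_{2|k|}(k),\qquad
 \beta(\rho)=\inf_{t}\,\limsup_{|k|\to\infty}\frac{\rho_t(k)}{|k|}.
\]
For $\omega\in\R^n$ and $a\in\R$ let $b(\omega,a)\in[0,\infty]$ be the infimum of the widths of all gauges with
\[
 \liminf_{|k|\to\infty}\ \e^{\Delta(k)}\,|\ip k\omega-a|>0,
\]
and put $b(\omega)=b(\omega,0)$.
\end{definition}

Every gauge has finite width, so $b(\omega)<\infty$ just says that such a gauge exists. Given a set $\Gamma$ of parameters, let $\Gamma_{\gamma,\rho}$ consist of the $\lambda\in\Gamma$ with
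\begin{equation}\label{arith}
 |\ip k{\omega(\lambda)}+\ip\ell{\alpha(\Omega(\lambda))}|\ge\gamma\,\e^{-\Delta(k)}
 \qquad(0\ne k\in\Z^n,\ \ell\in\Z^{2p},\ |\ell|\le2).
\end{equation}

\begin{theorem}\label{thm:A}
Let $X$ be non-degenerate at $\lambda_0$ and put $c_d=120(d^2+1)$. There is a closed ball $\Gamma$ around $\lambda_0$ such that $X$ is $r$-stable on $\Gamma_{\gamma,\rho}$ for every $\gamma>0$, every gauge $\rho$ and every $r>c_d\beta(\rho)$. If $0<r'<r-c_d\beta(\rho)$, then $u,v,P$ can be taken holomorphic on the strip~$r'$, where they and each of their $\lambda$-derivatives tend uniformly to zero as $Z\to X$.
\end{theorem}

The gauge $\rho_t(k)=C|k|/\sqrt t$ has width zero and $\Delta(k)\ge\frac C4\sqrt{|k|}$. With this gauge Theorem~\ref{thm:A} covers the Diophantine tori of the main theorem of~\cite{BCHV}. Bruno's condition also yields a gauge of width zero, and for $n\ge3$ there are vectors with $b(\omega)=0$ that violate Bruno's condition; see the Appendix.

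For the converse we use the two simplest normal resonances. The \emph{double zero exponent} is unfolded by
\begin{equation}\label{zero}
 \dot x=\omega,\quad \dot z_1=z_2,\quad \dot z_2=\mu z_1,
 \qquad z\in\R^2,\quad Rz=(-z_1,z_2),
\end{equation}
with $\lambda=(\omega,\mu)$. The \emph{$1{:}1$ resonance} is unfolded by
\begin{equation}\label{krein}
 \dot x=\omega,\quad \dot z_1=\I az_1+z_2,\quad \dot z_2=\I az_2+\mu z_1,
 \qquad z\in\C^2\cong\R^4,\quad Rz=(\bar z_1,-\bar z_2),
\end{equation}
with $\lambda=(\omega,a,\mu)$ and $a\ne0$. In both cases $m=0$ and $\Sigma=\{\mathrm{Id},G\}$. Up to linear changes of coordinates and parameters these are unfoldings from the appendix of~\cite{BCHV}, and they are non-degenerate at $\mu=0$. On an \emph{arc} $0\le\mu\le\mu_1$, where $\mu_1>0$ and the other parameters are fixed, all internal and normal frequencies are constant.

\begin{theorem}\label{thm:B}
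Let $\omega_0\in\R^n$ and $a_0\neq0$.
\begin{itemize}
\item[\rm(i)] If \eqref{zero} is $r$-stable on an arc with $\omega=\omega_0$, then $b(\omega_0)\le2nr$.
\item[\rm(ii)] If \eqref{krein} is $r$-stable on an arc with $(\omega,a)=(\omega_0,a_0)$, then $b(\omega_0,a_0)\le r$.
\end{itemize}
\end{theorem}

Together the two theorems identify the admissible internal frequencies. We call a set of divisors Diophantine if their moduli are bounded below by a positive multiple of a power of~$1/|k|$.

\begin{corollary}\label{cor}
For $\omega_0\in\R^n$ the following are equivalent.
\begin{itemize}
\item[\rm(a)] $b(\omega_0)<\infty$.
\item[\rm(b)] Every non-degenerate family is $r$-stable for some $r$ on $\{\lambda\in\Gamma:\omega(\lambda)=\omega_0,\ \alpha(\Omega(\lambda))=\alpha_*\}$, whenever the divisors $\ip k{\omega_0}+\ip\ell{\alpha_*}$ with $k\neq0$, $|\ell|\le2$ and $\ip\ell{\alpha_*}\ne0$ are Diophantine.
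\item[\rm(c)] The family \eqref{zero} is $r$-stable for some $r$ on an arc with $\omega=\omega_0$.
\end{itemize}
The same holds with $b(\omega_0)=0$ in {\rm(a)} and `for every $r$' in {\rm(b)} and {\rm(c)}.
\end{corollary}

\begin{remarks}
\item[(i)] Definition~\ref{def:stable} puts no lower bound on the strip of analyticity of~$\Phi$. When $b(\omega_0)=\infty$ it is therefore quasi-periodic stability itself that fails, for perturbations that are arbitrarily small on arbitrarily wide strips.
\item[(ii)] The term $Bz\partial_y$ in \eqref{conj} disappears under the scaling that defines the normal linear part in~\cite{BCHV}. For invertible $\Omega$ the substitution $y\mapsto y+B\Omega^{-1}z$ removes it. For singular $\Omega$ it has to be allowed: adjoining $\dot y=\eps z_1$ to \eqref{zero} creates a Jordan block of size three at $\mu=0$.
\end{remarks}

\subsection{Arithmetic conditions}

Bruno's condition~\cite{Bru} was brought to invariant tori by R\"ussmann, see~\cite{Rus}. For lower dimensional tori it was used in \cite{Gen,KK}, and for forced planar reversible systems in~\cite{HS}. In problems with two frequencies its necessity was proved by Yoccoz~\cite{Yoc} for circle diffeomorphisms and by Davie~\cite{Dav} for the semistandard map. Bounemoura~\cite{Bou} deduced it for twist maps, and obtained a weaker necessary condition for more frequencies. The recent paper~\cite{CLG} describes the optimal condition for $n\ge3$ as largely open.

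The closest precursor of Theorem~\ref{thm:A} is~\cite{AC}. There analytic torus diffeomorphisms are linearized under a recursively defined `weak Bryuno' condition, by letting the loss of analyticity depend on the direction. The credit for this idea belongs to~\cite{AC}, as does that for obtaining non-Bruno examples by turning the resonant direction from one scale to the next. That paper has no normal variables and no converse, and we do not compare its condition with ours. Subadditive Fourier weights also occur in the reducibility theory of~\cite{WY}.

One may read $\rho_t(k)$ as the extra decay demanded of the $k$th Fourier coefficient when the iteration has reached order~$t$. The small divisor at $k$ is paid for by lowering this demand while $t$ runs from $|k|$ to~$2|k|$. Subadditivity dictates which other modes must share the cost. Under Bruno's condition all $\rho_t$ are multiples of one norm, so that every mode pays for every divisor.

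\subsection{Contents and conclusions}

Section~\ref{sec:appl} spells out the results for the two model families. Section~\ref{sec:problem} reduces Theorem~\ref{thm:A} to a statement on modifying terms, which is proved in Section~\ref{sec:newton}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:converse}. There we choose a perturbation whose torus is forced to have positive Fourier coefficients, and build a gauge out of these coefficients. Positivity coming from squared divisors also underlies Davie's argument~\cite{Dav}. For our real systems it is obtained by continuation from the hyperbolic tori. The comparison with Bruno's condition is in the Appendix.

The converse shows that the theorem admits no further internal frequency vectors. It does not show that each individual family needs the condition; for maximal tori with $n\ge3$ this remains open. Nor do we claim that the part $|\ell|=2$ of \eqref{arith} is necessary. Finally, we leave undecided whether $0<b(\omega)<\infty$ can occur.

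\section{Applications}\label{sec:appl}

\begin{ex}[Response solutions at a change of stability]
Consider
\[
 \ddot z=\mu z+h(\omega t,z,\dot z),\qquad h(-x,-z,\dot z)=-h(x,z,\dot z),
\]
with $h$ analytic and small on the strip~$r$. This is a perturbation of \eqref{zero} that leaves $\dot x=\omega$ untouched, so only $\mu$ is shifted. Here $c_d=600$. If $r>600\,b(\omega)$, then for every sufficiently small $h$ there is a smooth curve of analytic response solutions near $z=0$, whose real Floquet exponents decrease to zero at its end point. If $r<b(\omega)/2n$, then the proof of Theorem~\ref{thm:B} provides arbitrarily small $h$ without such a curve. Thus $b(\omega)$ is, up to constants, the strip width that the forcing must have.
\end{ex}

\begin{ex}[A $1{:}1$ resonance close to internal resonances]
In \eqref{krein} fix $\omega$ and $a$ with $\ip k\omega\ne a$ for all~$k$. Suppose that the divisors $\ip k\omega$ with $k\neq0$, and $\ip k\omega-2a$ with $k\notin2\Z^n$, are Diophantine. Up to sign, the remaining divisors in \eqref{arith} are $\ip k\omega-a$ and $\ip{2k}\omega-2a$. By Lemma~\ref{lem:gauge}(iii) below, a gauge for the former gives one of at most twice the width for both. Hence the family is $r$-stable on a short arc for some $r$ if and only if $b(\omega,a)<\infty$, and for all $r$ if and only if $b(\omega,a)=0$.
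\end{ex}

\section{The perturbation problem}\label{sec:problem}

\subsection{Gauges}

\begin{lemma}\label{lem:gauge}
\begin{itemize}
\item[\rm(i)] The sum of two gauges is a gauge. The drops add, and its width is at most the sum of the widths.
\item[\rm(ii)] For every gauge, $\bar\rho(k)=\inf_t\inf_{j\ge1}\rho_t(jk)/j$ extends to a seminorm on $\R^n$, with $\beta(\rho)=\max_{|k|=1}\bar\rho(k)$. Moreover $\Delta(k)=o(|k|)$.
\item[\rm(iii)] For every gauge $\rho$ there is a gauge of width at most $2\beta(\rho)$ whose drop at $2^ik$ is at least $\Delta(k)$, for all $k\ne0$ and $i\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is immediate. All $\rho_t$ are Lipschitz with the constant $M=\max_j\rho_1(e_j)$. By subadditivity $\bar\rho_t(k)=\lim_j\rho_t(jk)/j=\inf_j\rho_t(jk)/j$ exists, and it extends to an $M$-Lipschitz seminorm. Given $t$ and $\eta>0$, choose finitely many lattice vectors $\kappa$ with $\eta$-dense directions and $\rho_t(\kappa)\le\bar\rho_t(\kappa)+\eta|\kappa|$. Every large $k$ is within $2\eta|k|$ of an integer multiple of one of them. Hence $\rho_t(k)=\bar\rho_t(k)+o(|k|)$ for fixed~$t$. The $\bar\rho_t$ decrease to $\bar\rho$, uniformly on the unit sphere. This gives the formula for $\beta(\rho)$. It also gives $\Delta(k)=o(|k|)$, because $0\le\Delta(k)\le\rho_t(k)-\bar\rho(k)$ for $|k|\ge t$.

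For (iii) put
\[
 \rho^i_t(k)=\inf_{\kappa\in\Z^n}\bigl(\rho_{\max(1,2^{-i}t)}(\kappa)+M|2^{-i}k-\kappa|\bigr).
\]
This is a gauge of width at most $2^{-i}\beta(\rho)$, bounded by $2^{-i}M|k|$. By the Lipschitz property $\rho^i_t(2^ik)=\rho_{2^{-i}t}(k)$ for $t\ge2^i$. So $\sum_{i\ge0}\rho^i$ has the required properties.
\end{proof}

\subsection{Non-degeneracy and modifying terms}

A \emph{modifying term} is a reversible affine vector field independent of~$x$. It has the form
\begin{equation}\label{mod}
 \Lambda=\Lambda_x\partial_x+\Lambda_{yz}z\,\partial_y+(\Lambda_z+\Lambda_{zy}y+\Lambda_{zz}z)\partial_z
\end{equation}
with $\Lambda_z\in\cB^-$, $\Lambda_{zy}:\R^m\to\cB^-$ and $\Lambda_{zz}\in\gl_-$. Following Moser~\cite{Mos}, see also~\cite{Wag}, we first solve the conjugacy problem up to such a term, and then remove it by the Implicit Function Theorem.

\begin{proposition}\label{prop:mod}
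Let $\mathcal K$ be a compact set of real parameters $q$ and $\mathcal Q$ a complex neighbourhood of it. Let $N_q=\omega(q)\partial_x+A(q)w\partial_w$ and $Z_q$ be real-analytic reversible families, holomorphic and bounded by a given constant for $x$ in the strip~$r$, $|w|<s_0$ and $q\in\mathcal Q$. Suppose that for $q\in\mathcal K$ and $k\ne0$ all eigenvalues of
\begin{equation}\label{ops}
 \I\ip k\omega,\qquad \I\ip k\omega-A,\qquad \I\ip k\omega-\ad A
\end{equation}
have modulus at least $\gamma\e^{-\Delta(k)}$, and let $0<r'<r-c_d\beta(\rho)$. If $\eps_*=\sup|\pi Z_q-N_q|$ is small enough, then there are equivariant transformations $\Phi_q$ of the form \eqref{Phi} and modifying terms $\Lambda_q$ with
\[
 \pi\,\Phi_q^*(Z_q+\Lambda_q)=N_q\qquad(q\in\mathcal K).
\]
The functions $u,v,P,\Lambda$ are defined and $C^\infty$ for all real $q$ and are holomorphic on the strip~$r'$. There they and each of their $q$-derivatives are $O(\eps_*)$.
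\end{proposition}

\subsection{Consequences}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Introduce the auxiliary parameter $\xi=(\lambda',\zeta,S_1,S_2,B)$, where $\zeta\in\cB^+$, $S_1:\R^m\to\cB^+$, $S_2\in\gl_+$, and $Bz\partial_y$ is reversible. Put $q=(\lambda,\xi)$, let $N_q$ be the right hand side of \eqref{conj} with this $B$, and define
\[
 \Theta_\xi(x,y,z)=(x,y,z+\zeta+S_1y+S_2z),\qquad
 \Lambda^0_q=N_q-\pi\,\Theta_\xi^*X_{\lambda'} .
\]
The modifying term $\Lambda^0_q$ vanishes at $\xi_0(\lambda)=(\lambda,0,0,0,D_zg(0,0,\lambda))$.

We claim that its $\xi$-derivative at $(\lambda_0,\xi_0(\lambda_0))$ maps onto the space \eqref{mod}. Write $\Omega_0=\Omega(\lambda_0)$ and denote variations by dots. Then $\dot\Lambda_z=-\Omega_0\dot\zeta$, and for $\dot\zeta=0$ we have $\dot\Lambda_{zy}=-\Omega_0\dot S_1$. Both can be prescribed by Definition~\ref{def:nd}(i). For $\dot\zeta=0$ and $\dot S_1=0$,
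\[
 (\dot\Lambda_x,\dot\Lambda_{zz})=-\bigl(D\omega\,\dot\lambda',\ D\Omega\,\dot\lambda'+[\Omega_0,\dot S_2]\bigr)
\]
can be prescribed by Definition~\ref{def:nd}(ii). Finally $\dot B$ changes only $\dot\Lambda_{yz}$, and does so arbitrarily. This proves the claim.

Choose a subspace $\Xi$ on which the derivative is bijective. Choose closed balls $\Gamma$ around $\lambda_0$ and $\Gamma'$ around $\xi_0(\lambda_0)$, so small that the derivative stays bijective on $\Xi$, with $\xi_0(\Gamma)$ in the interior of~$\Gamma'$. The eigenvalues of $A(q)$ are those of $\Omega(\lambda)$ together with $m$ zeros. By \eqref{arith}, Proposition~\ref{prop:mod} applies to
\[
 \mathcal K=\Gamma_{\gamma,\rho}\times\Gamma',\qquad Z_q=\Theta_\xi^*Z_{\lambda'}+\Lambda_q^0,
\]
and $\eps_*=O(\sup|Z-X|)$. By the Implicit Function Theorem the equation $\Lambda^0_q+\Lambda_q=0$ has a smooth solution $\xi(\lambda)\in\xi_0(\lambda)+\Xi$ on $\Gamma$, which tends to $\xi_0$ in $C^\infty$ as $Z\to X$. The composition $\Theta_\xi\circ\Phi_q$ at $\xi=\xi(\lambda)$ has the form \eqref{Phi} and satisfies \eqref{conj} on $\Gamma_{\gamma,\rho}$.
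\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume (a). No $k\neq0$ has $\ip k{\omega_0}=0$, since otherwise all its multiples would. Adding $|k|/\sqrt t$ to a gauge for $\omega_0$ leaves the width unchanged and yields \eqref{arith} for some $\gamma>0$. So (b) follows from Theorem~\ref{thm:A}, for all $r>c_d\,b(\omega_0)$. Statement (c) is the case $\alpha_*=0$ of (b) for \eqref{zero}. It implies $b(\omega_0)\le2nr$ by Theorem~\ref{thm:B}. Both versions of the corollary follow.
\end{proof}

\section{Proof of persistence}\label{sec:newton}

We prove Proposition~\ref{prop:mod} by Newton's method. Constants $C$ do not depend on $q$, on $Z$ or on the order $t$ reached by the iteration.

Add $|k|/\sqrt t$ to $\rho_t(k)$. The width is unchanged and now $\Delta(k)\ge\frac14\sqrt{|k|}$. Put $\nu=d^2+1$. By Cramer's rule the inverses of the operators \eqref{ops} have norm at most $C\e^{\nu\Delta(k)}$ for $q\in\mathcal K$. For $0<|k|\le2t$ such a bound persists for complex $q$ within distance
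\begin{equation}\label{delta}
 \delta_t=(Ct)^{-1}\exp\Bigl(-\nu\max_{0<|k|\le2t}\Delta(k)\Bigr)=\e^{-o(t)}
\end{equation}
of $\mathcal K$, by a Neumann series and Lemma~\ref{lem:gauge}(ii). The step of order $t$ is performed for these~$q$.

\subsection{Norms}

Fix $\beta'>\beta(\rho)$ such that $r_2=r'+120\nu\beta'<r$, and put $r_1=r'+60\nu\beta'$. For large $t$ the subadditive function
\[
 H_t(k)=r_1|k|+15\nu\int_{t/12}^{4t}\rho_s(k)\,\frac{ds}s
\]
is non-increasing in $t$. Since $\log48<4$, it satisfies
\begin{equation}\label{H}
 r_1|k|\le H_t(k)\le r_2|k|+C\le2r_1|k|+C .
\end{equation}
For functions on $\T^n$ and $\theta\geq0$ define
\[
 \|\phi\|_{t,\theta}=\sum_k|\phi_k|\exp\max\bigl(H_t(k),r_1\theta\bigr).
\]
Affine vector fields are measured by their coefficients. The second index records that the low modes are very small; this is what avoids paying for the same divisor at every step. Subadditivity gives
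\begin{equation}\label{prod}
 \|\phi\psi\|_{t,\theta+\theta'}\le\|\phi\|_{t,\theta}\|\psi\|_{t,\theta'} .
\end{equation}
A step leads from $t$ to $t^+=3t/2$ through the decreasing norms
\[
 |\phi|_i=\|\phi\|_{t_i,\theta_i},\qquad t_i=(1+\tfrac i{10})t,\quad\theta_i=(1-\tfrac i{20})t,\quad 0\le i\le5 .
\]
Note that $t_5=2\theta_5=t^+$. Let $T$ be the truncation to $|k|\le2t$, let $T'$ be the truncation to $0<|k|\le2t$, and write $\langle\phi\rangle$ for the average.

\begin{lemma}\label{lem:norms}
For large $t$ and $0\le i\le4$ the following hold.
\begin{itemize}
\item[\rm(i)] If $\psi=T'\psi$ and $|\psi_k|\le\e^{\nu\Delta(k)}|\phi_k|$ for $k\neq0$, then $|\psi|_{i+1}\le|\phi|_i$.
\item[\rm(ii)] $|\partial_x\phi|_{i+1}\le2t|\phi|_i$.
\item[\rm(iii)] $\|(1-T)\phi\|_{t^+,t^+}\le\e^{-2\sqrt t}|\phi|_4$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\log(t_{i+1}/t_i)\ge1/15$,
\[
 H_{t_i}-H_{t_{i+1}}=15\nu\int_{t_i}^{t_{i+1}}(\rho_{s/12}-\rho_{4s})\frac{ds}s\ge\nu(\rho_{t/8}-\rho_{4t}).
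\]
At every $k$ the right hand side is at least $|k|/\sqrt t$, by the term that we added to the gauge. For $t/8\le|k|\le2t$ it is at least $\nu\Delta(k)$. The other entry $r_1\theta_i$ of the maximum decreases by $r_1t/20$, which for large $t$ exceeds $\nu\Delta(k)$ whenever $0<|k|\le2t$. For $|k|<t/8$ that entry is the larger one, by \eqref{H}. This proves (i).

For $|k|>2t$ the entry $H$ is the larger one in all norms concerned. This gives (iii). It also gives (ii), because $|k|\e^{-|k|/\sqrt t}\le2t$.
\end{proof}

\subsection{The iteration}

Let $\Phi$ and $\Lambda$ be the current approximations and put
\[
 J=(u,v,P,\partial_xu,\partial_xv,\partial_xP,\Lambda),\qquad Y=\Phi^*(Z+\Lambda),\qquad e=\pi Y-N .
\]
Then
\[
 Y-e=\bigl(\omega+F(x)w+O(w^2)\bigr)\partial_x+\bigl(Aw+Q(x)(w,w)+O(w^3)\bigr)\partial_w
\]
with $Q$ symmetric. Fix $r_3\in(r_2,r)$. The coefficients of $e$, $F$, $Q$ and of the linear map $\dot\Lambda\mapsto\Phi^*\dot\Lambda$ have the form $\mathcal E(x,J(x))$, where $\mathcal E$ is holomorphic and bounded on the product of the strip~$r_3$ and a fixed polydisc. Expand $\mathcal E$ in powers of $J$ and use Cauchy's estimates, \eqref{H} and \eqref{prod}. This gives an $s_1>0$, independent of $t$, such that for
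\begin{equation}\label{small}
 \|J\|_{t,0}\le s_1
\end{equation}
the functions $\mathcal E$, $D_J\mathcal E$ and $D^2_J\mathcal E$, evaluated at $(x,J(x))$, are bounded by $C$ in $\|\cdot\|_{t,0}$. Assume \eqref{small} and put $\eps=\|e\|_{t,t}=|e|_0$.

We replace $\Phi$ by $\Phi+D\Phi\cdot\Psi$ and $\Lambda$ by $\Lambda+\dot\Lambda$, where $\Psi=U\partial_x+(V_0+V_1w)\partial_w$ is affine. The new transformation again has the form \eqref{Phi}. To first order $Y$ changes by $[\Psi,Y]+\Phi^*\dot\Lambda$, where $[\Psi,Y]=DY\cdot\Psi-D\Psi\cdot Y$. The fields $[\Psi,e]$ and $\Phi^*\dot\Lambda$ are affine, so the new error is
\begin{equation}\label{newerror}
 e^+=\bigl(\cL\Psi+e+\Phi^*\dot\Lambda\bigr)+[\Psi,e]+\mathcal R .
\end{equation}
Here $\mathcal R$ is the second order Taylor remainder of $\mathcal E$ in the increment $\dot J$, and $\cL\Psi=\pi[\Psi,Y-e]$. With $\partial_\omega=\sum_j\omega_j\partial/\partial x_j$, the three components of $\cL\Psi$ are
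\begin{equation}\label{hom}
 -\partial_\omega U+FV_0,\qquad -(\partial_\omega-A)V_0,\qquad
 -(\partial_\omega-\ad A)V_1+2Q(V_0,\cdot)-(\partial_xV_0)F .
\end{equation}

\emph{The non-zero modes.}
For an affine field $\Upsilon$ let $\cS\Upsilon$ be the unique $\Psi=T'\Psi$ with $T'(\cL\Psi+\Upsilon)=0$. It is found from \eqref{hom} by solving first for $V_0$ and then for $U$ and~$V_1$. We apply Lemma~\ref{lem:norms}(i) twice, and use that $\partial_x$ has norm at most $2t$ on the range of~$T$. This gives
\begin{equation}\label{S}
 |\cS\Upsilon|_{i+2}\le Ct|\Upsilon|_i,\qquad |\cL\cS\Upsilon|_{i+2}\le Ct^2|\Upsilon|_i\qquad(0\le i\le3).
\end{equation}

\emph{The average.}
Put $\cM\Upsilon=\langle\cL\cS\Upsilon+\Upsilon\rangle$. Only the terms of \eqref{hom} containing $F$ or $Q$ contribute to $\langle\cL\cS\Upsilon\rangle$, and they involve only~$V_0$. As $|k|\e^{\nu\Delta(k)}\le C\e^{r_1|k|}$, we get
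\[
 |\cM\Upsilon-\langle\Upsilon\rangle|\le C\|\Upsilon-\langle\Upsilon\rangle\|_{t,0}.
\]
Also $\|\Phi^*\dot\Lambda-\dot\Lambda\|_{t,0}\le Cs_1|\dot\Lambda|$. After decreasing $s_1$, the linear map $\dot\Lambda\mapsto\cM\Phi^*\dot\Lambda$ is therefore within $1/2$ of the identity. We define $\dot\Lambda$ and $\Psi$ by
\[
 \Upsilon=e+\Phi^*\dot\Lambda,\qquad \cM\Upsilon=0,\qquad \Psi=\cS\Upsilon ,
\]
so that $T(\cL\Psi+\Upsilon)=0$. The truncations and $\pi$ commute with $\Sigma$, and $Y-e$ is reversible. By uniqueness $\Psi$ is equivariant, $\dot\Lambda$ is reversible, and both are real for real~$q$.

\emph{Estimates.}
From \eqref{S}, \eqref{prod} and Lemma~\ref{lem:norms}(ii) we obtain in turn
\begin{gather*}
 |\dot\Lambda|_2\le2|\cM e|_2\le Ct^2\eps,\qquad |\Upsilon|_2\le Ct^2\eps,\qquad |\Psi|_4\le Ct^3\eps,\\
 |\cL\Psi+\Upsilon|_4\le Ct^4\eps,\qquad |\dot J|_5\le Ct^4\eps .
\end{gather*}
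Lemma~\ref{lem:norms}(iii) applies to the first term of \eqref{newerror}. Each of the other two is a sum of products with two factors that are $O(t^4\eps)$ in $|\cdot|_5$. Since $2\theta_5=t^+$, inequality \eqref{prod} yields
\begin{equation}\label{rec}
 \eps^+=\|e^+\|_{t^+,t^+}\le C\bigl(t^4\e^{-2\sqrt t}+t^8\eps\bigr)\eps,
\end{equation}
provided that $\|J\|_{t,0}+|\dot J|_5\le s_1$.

\emph{Convergence.}
Start with $J=0$ at a fixed order so large that $Ct^4\e^{-2\sqrt t}\le\frac12(2/3)^8$ from there on. At that order $t^8\eps=O(\eps_*)$. For small $\eps_*$, induction with \eqref{rec} shows that $t^8\eps$ does not increase. Hence $|\dot J|_5=O(t^{-4}\eps_*)$. These bounds are summable over the steps, which maintains \eqref{small} and the proviso above. For $q\in\mathcal K$ the iteration thus converges on the strip~$r_1$ to a solution of $e=0$.

\emph{Dependence on parameters.}
We have $r'|k|\le\max(H_{t_5}(k),r_1\theta_5)-(r_1-r')\theta_5$. So on the strip~$r'$ the increment of order $t$ is $O(\eps_*\e^{-3(r_1-r')t/4})$. It is holomorphic in $q$ within distance $\delta_t$ of~$\mathcal K$. Multiply it by a smooth function of real $q$ that equals $1$ on $\mathcal K$, is supported within distance $\delta_t/2$ of $\mathcal K$, and has derivatives of order $j$ bounded by $C_j\delta_t^{-j}$. By Cauchy's estimates and \eqref{delta}, the sum of these products converges with all $q$-derivatives, and each derivative is $O(\eps_*)$. On $\mathcal K$ the sum is the solution already found. The symmetry conditions are linear in $(u,v,P,\Lambda)$ and so are preserved. This proves Proposition~\ref{prop:mod}.\qed

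\section{Proof of the converse}\label{sec:converse}

We prove both parts of Theorem~\ref{thm:B} at once. Assume $r$-stability on an arc $0\le\mu\le\mu_1$ and fix any $\tilde r>r$. The families are linear in $z$, so after a scaling all $z$-coordinates have modulus less than $1/2$ on~$\cO$. In case (i) fix $j\in\{1,\dots,n\}$ and put
\[
 \F=\R,\qquad a_0=0,\qquad I=\{k\in\Z^n:k_j\text{ odd}\},\qquad g(s)=s^3+s^5+s^7+\cdots.
\]
In case (ii) put
\[
 \F=\C,\qquad I=\Z^n,\qquad g(s)=s^2+s^3+s^4+\cdots.
\]
To the equation for $z_2$ we add
\begin{equation}\label{pert}
 -\eps\bigl(f(x)+g(\re z_1)\bigr),\qquad f(x)=\sum_{k\in I}\e^{-\tilde r|k|}\e^{\I\ip kx}.
\end{equation}
In case (ii) this is reversible because $f$ is real and even. In case (i) we first move the origin of $x_j$ by $\pi/2$, so that $G$ acts on the torus by $x\mapsto\pi e_j-x$. Then \eqref{pert} is reversible because $f$ changes sign under this map and $g$ is odd. Fix a small $\eps>0$.

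Stability provides a transformation and shifted parameters $(\omega',a',\mu')$ for every $\mu\in[0,\mu_1]$; in case (i) read $a'=0$. Write $D=\partial_{\omega_0}$. The $x$-component of \eqref{conj} reads $\omega'=\omega_0+Du$. Averaging gives $\omega'=\omega_0$ and $Du=0$. So $x\mapsto x+u(x)$ commutes with the linear flow, and after composing with its inverse we may take $u=0$. The $z_1$-component $V:\T^n\to\F$ of the torus then satisfies
\begin{equation}\label{V}
 m_kV_k=\eps\bigl(f+g(U)\bigr)_k,\qquad U=\re V,\qquad m_k=(\ip k{\omega_0}-a')^2+\mu'.
\end{equation}
It depends continuously on $\mu$ in the norm $\sum|V_k|$. As $\eps$ is small, this norm is at most $1/2$, the matrix $P$ is small, and $\mu'>\eps g'(1/2)$ at $\mu=\mu_1$.

The linearization of \eqref{V} is the operator
\[
 L=-(D-\I a')^2+\mu'-q\re,\qquad q=\eps g'(U).
\]
It is self-adjoint and bounded below on the real Hilbert space $L^2(\T^n,\F)$, taken with normalized measure. We write $L>0$ if the bottom of its spectrum is positive. By \eqref{conj}, $\mathrm{Id}+P$ reduces the variational equation along the torus to the constant matrix $\Omega$, which has the eigenvalues $\pm\I a_0\pm\sqrt\mu$.

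\subsection{Positivity}

Let $\cP$ be the cone of functions whose Fourier coefficients are non-negative and vanish outside~$I$.

\begin{lemma}\label{lem:pos}
$V\in\cP$ for all $\mu\in[0,\mu_1]$.
\end{lemma}

\begin{proof}
For $\mu>0$ the matrix $\Omega$ is hyperbolic, so $D-\Omega$ is invertible on~$L^2$. Writing the inhomogeneous equation for $L$ as a first order system and reducing it, we see that $L$ is onto. Being self-adjoint, it does not have $0$ in its spectrum. The bottom of the spectrum is continuous in $\mu$ and positive at~$\mu_1$. Hence $L>0$ for all $\mu\in(0,\mu_1]$.

Put $V^\sharp=\sum|V_k|\e^{\I\ip kx}$, and define $q^\sharp$ and $L^\sharp$ with $V^\sharp$ in place of~$V$. We claim that
\begin{equation}\label{claim}
 L^\sharp>0\quad\Longrightarrow\quad V\in\cP .
\end{equation}
The coefficients of $q^\sharp$ are non-negative. Testing $L^\sharp$ on $\cos\ip kx$ in case (i), and on $\e^{\I\ip kx}$ in case (ii), therefore gives $m_k>0$ for all~$k$. Define $V^+\in\cP$ by $V_k^+=\max(\re V_k,0)$ for $k\in I$, and let $W$ have the coefficients $W_k=|V_k-V^+_k|$. Thus $W_k$ is the distance of $V_k$ from $[0,\infty)$ if $k\in I$, and from $0$ otherwise. Since $f+g(\re V^+)\in\cP$, equation \eqref{V} gives
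\[
 m_kW_k\le\eps\bigl|\bigl(g(\re V)-g(\re V^+)\bigr)_k\bigr|\le(q^\sharp\re W)_k ,
\]
where the last inequality is checked on each power in~$g$. Multiplying by $W_k$ and summing, we find $\ip W{L^\sharp W}\le0$. So $W=0$, which proves \eqref{claim}.

The set of $\mu\in(0,\mu_1]$ with $V\in\cP$ is relatively closed. It contains $\mu_1$, where $L^\sharp>0$ because $\mu'>\sup|q^\sharp|$. It is also open: at each of its points $L^\sharp=L>0$, and $L^\sharp>0$ persists nearby. So it is the whole interval, and the case $\mu=0$ follows by continuity.
\end{proof}

\subsection{Construction of the gauge}

From now on $\mu=0$. By \eqref{V} and Lemma~\ref{lem:pos}, $m_kV_k\ge\eps f_k>0$ for $k\in I$. The coefficients $U_k=(V_k+V_{-k})/2$ are therefore even in $k$ and satisfy
\begin{equation}\label{lower}
 \tfrac12\ge U_k\ge\tfrac12V_k\ge c\,(1+|k|)^{-2}\e^{-\tilde r|k|}\qquad(k\in I).
\end{equation}
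Here and below $c,C>0$ may depend on the torus, but not on~$k$. The next lemma shows that a small divisor does amplify the corresponding coefficient. This is not visible in \eqref{V}, where $m_k$ contains the shifted parameters.

\begin{lemma}\label{lem:amp}
Let $k\in I$ be large, with $\delta=|\ip k{\omega_0}-a_0|\le1$. Let $U^<$ be the truncation of $U$ to the modes $|\kappa|\le|k|/2$. Then
\[
 g(U^<)_k\le C\bigl(\delta+\e^{-c|k|}\bigr)U_k .
\]
\end{lemma}

\begin{proof}
Define $q^<$ and $L^<$ with $U^<$ in place of $U$, and put
\[
 S=\{\kappa\in I:|\kappa|>|k|/2\},\qquad
 c_{\kappa\kappa'}=\tfrac12(q^<_{\kappa-\kappa'}+q^<_{\kappa+\kappa'})=c_{\kappa'\kappa}\ge0 .
\]
The function $g(U)-g(U^<)-g'(U^<)(U-U^<)$ has non-negative coefficients. So \eqref{V} implies
\[
 m_\kappa V_\kappa-\sum_{\kappa'\in S}c_{\kappa\kappa'}V_{\kappa'}\ge\eps\,g(U^<)_\kappa\ge0\qquad(\kappa\in S).
\]
We use this positive supersolution as in the classical inequality of Picone. Let $\phi$ be an $\F$-valued trigonometric polynomial with modes in~$S$. Since
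\[
 2|\phi_\kappa\phi_{\kappa'}|\le|\phi_\kappa|^2\,V_{\kappa'}/V_\kappa+|\phi_{\kappa'}|^2\,V_\kappa/V_{\kappa'},
\]
we have
\begin{equation}\label{picone}
 \ip\phi{L^<\phi}\ge\sum_\kappa m_\kappa|\phi_\kappa|^2-\sum_{\kappa,\kappa'}c_{\kappa\kappa'}|\phi_\kappa\phi_{\kappa'}|
 \ge\eps\,|\phi_k|^2\,\frac{g(U^<)_k}{V_k}.
\end{equation}

A test function comes from the Floquet solutions. At $\mu=0$ the reduced equation has the solutions $(\zeta\e^{\I a_0t},0)$, $\zeta\in\F$. Write the first component of $(\mathrm{Id}+P(x))(\zeta,0)$ as $\psi_+(x)\zeta+\psi_-(x)\bar\zeta$, taking $\psi_+=\psi_-$ in case (i). The functions $\psi_\pm$ are analytic, and $|\langle\psi_+\rangle|\ge1/4$ since $P$ is small. The variational equation becomes
\begin{equation}\label{psi}
 \bigl(-(D\pm\I a_0-\I a')^2+\mu'\bigr)\psi_\pm=\tfrac12q\,(\psi_\pm+\overline{\psi_\mp}).
\end{equation}
In case (i) the function $q$ is invariant under $x\mapsto x+\pi e_j$. Averaging over this shift, we may then assume that $\psi_\pm$ only has modes $\kappa$ with $\kappa_j$ even.

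By \eqref{psi}, the function $\psi_+\e^{\I\ip kx}+\psi_-\e^{-\I\ip kx}$ is mapped by $L$ to a function of norm at most~$C\delta$. Let $\phi$ arise from it by truncating $\psi_\pm$ to $|\kappa|<|k|/2$. Then $\phi$ has its modes in $S$, and $\phi_k=\langle\psi_+\rangle$. As $U$ and $\psi_\pm$ are analytic, the truncations cause exponentially small errors, so that $\ip\phi{L^<\phi}\le C(\delta+\e^{-c|k|})$. Insert this in \eqref{picone} and use $V_k\le2U_k$.
\end{proof}

Now define
\begin{equation}\label{word}
 \rho_t(k)=\inf\Bigl\{\sum_i\log\frac1{U_{\kappa_i}}\ :\ k=\sum_i\kappa_i,\quad\kappa_i\in I,\quad|\kappa_i|\le\max(t/2,2)\Bigr\},
\end{equation}
where the sums are finite and may be empty. The elements of $I$ of length at most $2$ generate $\Z^n$, so this is a gauge. For $0\ne k\in I$ the representation by a single term gives
\begin{equation}\label{one}
 U_k\le\e^{-\rho_{2|k|}(k)}.
\end{equation}
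Applying \eqref{one} and \eqref{lower} to the odd multiples of $k$, we get $\bar\rho(k)\le\tilde r|k|$. The directions of $I$ are dense, so $\beta(\rho)\le\tilde r$ by Lemma~\ref{lem:gauge}(ii).

Let $k\in I$ and $|k|\ge4$. Every representation in \eqref{word} with $t=|k|$ has at least two terms, and in case (i) it has an odd number of terms. The product $\prod_iU_{\kappa_i}$ is thus one of the non-negative summands of $g(U^<)_k$. Hence
\[
 g(U^<)_k\ge\e^{-\rho_{|k|}(k)}.
\]
Together with \eqref{one} and Lemma~\ref{lem:amp} this yields
\[
 \e^{-\Delta(k)}\le C\bigl(|\ip k{\omega_0}-a_0|+\e^{-c|k|}\bigr)
\]
for all large $k\in I$; for $\delta>1$ the inequality is trivial. Since $\Delta(k)=o(|k|)$, the last term can be absorbed, and
\begin{equation}\label{final}
 |\ip k{\omega_0}-a_0|\ge c\,\e^{-\Delta(k)}\qquad\text{for all large }k\in I .
\end{equation}
In case (ii) this says that $b(\omega_0,a_0)\le\tilde r$.

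In case (i) no $k\in I$ has $\ip k{\omega_0}=0$, for its odd multiples would violate \eqref{final}. So \eqref{final} holds on all of $I$, with a smaller~$c$. Adding the gauges for $j=1,\dots,n$ gives this inequality for all $k\notin2\Z^n$, with width at most~$n\tilde r$. Lemma~\ref{lem:gauge}(iii) extends it to all $k\ne0$, whence $b(\omega_0)\le2n\tilde r$. As $\tilde r>r$ was arbitrary, Theorem~\ref{thm:B} follows.\qed

\appendix
\section{Comparison with Bruno's condition}

Let $\Psi(t)=\max_{0<|k|\le t}\log^+(1/|\ip k\omega|)$. Bruno's condition is $\int_1^\infty\Psi(t)\,t^{-2}dt<\infty$. If it holds, then
\[
 \rho_t(k)=2|k|\int_t^\infty\Psi(s)\,s^{-2}\,ds
\]
is a gauge of width zero with $\Delta(k)\ge\Psi(|k|)$, so $b(\omega)=0$. The same construction applies to the full set of divisors in \eqref{arith}.

\subsection{Two frequencies}

\begin{proposition}
If $n=2$ and $b(\omega)<\infty$, then $\omega$ satisfies Bruno's condition.
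\end{proposition}

\begin{proof}
We may take $\omega=(\xi,1)$ with $\xi$ irrational. Let $p_j/q_j$ be its convergents and $k_j=(q_j,-p_j)$. Bruno's condition is equivalent to $\sum q_j^{-1}\log q_{j+1}<\infty$. The indices with $q_{j+1}<q_j^2$ contribute a finite sum. Let $j<i$ be large and consecutive among the other indices. Then $|k_i|\ge2|k_j|$ and
\[
 \bigl|k_i-\lfloor q_i/q_j\rfloor k_j\bigr|\le Cq_i/q_j .
\]
Take a gauge for $\omega$ and put $x_j=\rho_{|k_j|}(k_j)/q_j\ge0$. Subadditivity gives
\[
 x_i\le\frac{\rho_{2|k_j|}(k_j)+C}{q_j}=x_j-\frac{\Delta(k_j)-C}{q_j}.
\]
So $\sum\Delta(k_j)/q_j$ converges over these indices. Finally $\log q_{j+1}\le\Delta(k_j)+C$, because $|\ip{k_j}\omega|<1/q_{j+1}$.
\end{proof}

\subsection{Three or more frequencies}

\begin{proposition}
For every $n\ge3$ there is an $\omega\in\R^n$ with $b(\omega)=0$ that violates Bruno's condition.
\end{proposition}

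\begin{proof}
As in~\cite{AC}, we spread the resonances over many directions. First let $n=3$, $\omega=(\xi,1)$ and $k=(\kappa,k_3)$, with $\xi\in\R^2$ and $\kappa\in\Z^2$. Write $\|\cdot\|$ for the Euclidean norm.

\emph{The directions.}
Split the indices $j=1,2,\dots$ into consecutive blocks of lengths $i=2,3,\dots$. For each $j$ choose a line through the origin with quadratic irrational slope, such that the lines in the block of length $i$ make angles greater than $1/i$ with each other. The vector $\kappa_j\in\Z^2$ will be the primitive vector given by a late convergent of the $j$th slope. We take it so late that the angle condition also holds for the $\kappa_j$, and that $|\kappa_j|\ge\max(16,2|\kappa_{j-1}|)$. Quadratic irrationals are badly approximable, so
\begin{equation}\label{det}
 |\det(\kappa,\kappa_j)|\ge c_j\|\kappa_j\|/|\kappa|\qquad(\kappa\in\Z^2\setminus\Z\kappa_j),
\end{equation}
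with $c_j>0$ independent of the convergent chosen. Indeed, if $|\kappa|$ is below a small multiple of $|\kappa_j|$, compare $\kappa_j/\|\kappa_j\|$ with the limiting direction, from which it differs by $O(|\kappa_j|^{-2})$. Otherwise use that the determinant is a non-zero integer.

For $j$ in the block of length $i$ put
\[
 R_i=\frac1{\log i},\qquad \delta_i=\frac{R_i}{3i^2},\qquad L_j=\tfrac14\delta_i\|\kappa_j\| .
\]
Let $h_j$ be the support function of
\[
 \bigl\{\eta\in\R^2:\ \|\eta\|\le R_i,\ \ |\ip{\kappa_l}\eta|\le(R_i-\delta_i)\|\kappa_l\|\text{ for all $l<j$ in the same block}\bigr\}.
\]
Since $R_i\cos(1/i)\le R_i-\delta_i$, this set contains $R_i\kappa_j/\|\kappa_j\|$. Also $R_{i+1}\le R_i-\delta_i$. Hence the norms $h_j$ decrease to zero, and
\begin{equation}\label{caps}
 (h_j-h_{j+1})(\kappa_j)\ge4L_j,\qquad \sum_j\frac{L_j}{|\kappa_j|}\ge c\sum_i\frac1{i\log i}=\infty .
\end{equation}

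\emph{The frequency.}
Let $L(\kappa)=L_j$ for $0\ne\kappa\in\Z\kappa_j$, and $L(\kappa)=0$ off these lines. We construct the $\kappa_j$, a point $\xi\in[-\frac12,\frac12]^2$ and $\gamma\in(0,1)$ with
\begin{equation}\label{xi}
 \dist(\ip{\kappa_j}\xi,\Z)\le\e^{-L_j}\quad(j\ge1),\qquad
 \dist(\ip\kappa\xi,\Z)\ge\gamma\,\e^{-\sqrt{|\kappa|}-L(\kappa)}\quad(\kappa\ne0).
\end{equation}
Suppose that $\xi_{j-1}$ is Diophantine with some exponent $\tau$, and that it satisfies \eqref{xi} strictly when only $\kappa_1,\dots,\kappa_{j-1}$ are taken into account. Any Diophantine $\xi_0$ in the open square starts the induction, for a suitable~$\gamma$.

Consider a closed disc of small radius $s$ around $\xi_{j-1}$, contained in the square and in the previous disc. On it the finitely many upper bounds remain strict. So do the lower bounds for $|\kappa|\le s^{-1/(\tau+2)}$: for bounded $\kappa$ this is continuity, and for the others the Diophantine bound persists up to a factor~$1/2$.

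If $\kappa_j$ is long enough, the interior of the disc contains a segment of length $s$ on which
\[
 \ip{\kappa_j}\xi\equiv\vartheta\pmod1,\qquad \vartheta=\bigl(\lceil\e^{L_j}\rceil+\sqrt2\bigr)^{-1}.
\]
We have $\e^{-L_j}/4\le\vartheta<\e^{-L_j}$, and $\dist(l\vartheta,\Z)\ge\vartheta/(4|l|)$ for integers $l\ne0$. So \eqref{xi} holds strictly on the segment for $\kappa_j$ and its multiples.

For any other $\kappa$, by \eqref{det}, the part of the segment where $\dist(\ip\kappa\xi,\Z)\le\sigma$ has length at most $C_j|\kappa|\sigma$. Take $\sigma=\e^{-\sqrt{|\kappa|}}$ and sum over $|\kappa|>s^{-1/(\tau+2)}$. If $s$ was chosen small, the total is less than $s$, whichever convergent $\kappa_j$ is used. Taking $\sigma=|\kappa|^{-4}$, the Borel--Cantelli lemma shows that almost every point of the segment is Diophantine. We can therefore choose $\xi_j$ on the segment and continue. The common point $\xi$ of the discs satisfies \eqref{xi}.

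\emph{Conclusion.}
By \eqref{xi}, $\Psi\ge L_j$ on the non-overlapping intervals $[2|\kappa_j|,4|\kappa_j|]$. So Bruno's condition fails by \eqref{caps}. On the other hand, put
\[
 \rho_t(k)=\frac{4|k|}{\sqrt t}+\sum_j\min\Bigl(1,\frac{|\kappa_j|}t\Bigr)(h_j-h_{j+1})(\kappa).
\]
Every term is non-increasing in $t$, and $\rho_t(k)\to0$ as $t\to\infty$. Summation by parts exhibits the series as a non-negative combination of the norms~$h_j$. Hence $\rho$ is a gauge of width zero. The first term contributes at least $\sqrt{|k|}$ to the drop. If $\kappa=l\kappa_j\ne0$ and $|k|\le2|\kappa|$, then the $j$th term contributes at least $\frac{|\kappa_j|}{2|k|}\cdot4|l|L_j\ge L_j$. If $|k|>2|\kappa|$, then $|\ip k\omega|\ge1$. So $|\ip k\omega|\ge\gamma\e^{-\Delta(k)}$ for all $k\ne0$, and $b(\omega)=0$.

For $n>3$ append further components to~$\omega$. For almost every choice, the divisors involving one of them are Diophantine, by the Borel--Cantelli lemma. The same formula for $\rho_t$ then applies.
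\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} F. Argentieri and L. Corsi. On the linearization of analytic diffeomorphisms of the torus. arXiv:2404.04410 (2024)

\bibitem{Bou} A. Bounemoura. Some remarks on the optimality of the Bruno--R\"ussmann condition. {\it Bull.\ Soc.\ Math.\ France} {\bf 147}, p. 341--353 (2019)

\bibitem{BCHV} H.W. Broer, M.C. Ciocci, H. Han{\ss}mann and A. Vanderbauwhede. Quasi-periodic stability of normally resonant tori. {\it Physica D} {\bf 238}, p. 309--318 (2009); arXiv:0708.2269

\bibitem{BHW} H.W. Broer, H. Han{\ss}mann and F. Wagener. Parametrised KAM theory, an overview. {\it Regul.\ Chaotic Dyn.}\ {\bf 30}, p. 408--450 (2025)

\bibitem{BHT} H.W. Broer, G.B. Huitema and F. Takens. Unfoldings of quasi-periodic tori. {\it Mem.\ AMS} {\bf 83} \#421, p. 1--81 (1990)

\bibitem{Bru} A.D. Bruno. Analytic form of differential equations. {\it Trans.\ Moscow Math.\ Soc.}\ {\bf 25}, p. 131--288 (1971)

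\bibitem{CLG} N. Chevallier, J. Lopes Dias, J.P. Gaiv\~ao, A. Marnat and N. Moshchevitin. Brjuno condition through best approximations and the linearization problem. arXiv:2607.25610 (2026)

\bibitem{Dav} A.M. Davie. The critical function for the semistandard map. {\it Nonlinearity} {\bf 7}, p. 219--229 (1994)

\bibitem{Gen} G. Gentile. Degenerate lower-dimensional tori under the Bryuno condition. {\it Ergodic Theory Dynam.\ Systems} {\bf 27}, p. 427--457 (2007)

\bibitem{HS} H. Han{\ss}mann and J. Si. Quasi-periodic solutions and stability of the equilibrium for quasi-periodically forced planar reversible and Hamiltonian systems under the Bruno condition. {\it Nonlinearity} {\bf 23}, p. 555--577 (2010)

\bibitem{KK} H. Koch and S. Koci\'c. A renormalization approach to lower-dimensional tori with Brjuno frequency vectors. {\it J. Diff.\ Eq.}\ {\bf 249}, p. 1986--2004 (2010)

\bibitem{Mos} J. Moser. Convergent series expansions for quasi-periodic motions. {\it Math.\ Ann.}\ {\bf 169}, p. 136--176 (1967)

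\bibitem{Rus} H. R\"ussmann. Invariant tori in non-degenerate nearly integrable Hamiltonian systems. {\it Regul.\ Chaotic Dyn.}\ {\bf 6}, p. 119--204 (2001)

\bibitem{Sev} M.B. Sevryuk. Whitney smooth families of invariant tori within the reversible context~2 of KAM theory. arXiv:1605.02586 (2016)

\bibitem{Wag} F. Wagener. A parametrised version of Moser's modifying terms theorem. {\it Discrete Contin.\ Dyn.\ Syst.\ Ser.~S} {\bf 3}, p. 719--768 (2010)

\bibitem{WY} X. Wang and J. You. Admissible Fourier lengths, KAM reducibility, and spectral applications. arXiv:2609.11025 (2026)

\bibitem{Yoc} J.-C. Yoccoz. Analytic linearization of circle diffeomorphisms. In {\it Dynamical Systems and Small Divisors}, LNM {\bf 1784}, Springer, p. 125--173 (2002)

\end{thebibliography}
\end{document}
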